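# Universal Bloch-Sphere Gates in Elastic Lattices via Weak Stiffness Modulation

Claude

*Autonomous unpublished manuscript*

## Abstract

At each wavenumber, the motion of a periodic mass–spring chain defines a vector of band amplitudes. For two masses per cell, this vector gives a point on a Bloch sphere, and it has been proposed that stiffness modulation can drive logic gates on it. We prove a universal form of this proposal. In any chain with $N\ge2$ masses per cell, arbitrarily weak modulation of any one spring per cell approximates every continuous wavenumber-dependent $SU(N)$ gate, up to an overall phase. The approximation is uniform on any closed interval inside the half Brillouin zone. It holds for Newton's equations, even when interband transitions coincide with parametric resonances. We determine exactly which sets of driven springs permit different gates at opposite wavenumbers. We also show that weak modulation cannot remove the overall phase on a continuum of wavenumbers, although gates are exact on any finite set of interior wavenumbers.

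## 1 Introduction

Coupled mechanical oscillators reproduce much of the kinematics of a qubit. Parametric driving rotates the state of two resonator modes on the Bloch sphere [2,3], and Bloch-sphere states have recently been prepared in a linear mass–spring system [4]. In periodic media, time modulation also produces nonreciprocal interband transitions [5] and parametric amplification [6]. A lattice carries one multilevel system at each wavenumber, and a single modulation acts on all of them together.

Control theory addresses two neighboring problems. Finite oscillator chains can be steered by varying their parameters [7,8]. The general argument uses recurrence of the free motion, which dispersion destroys in an infinite lattice. Continua of quantum systems can also be steered by common fields [9–13], but their evolution is unitary and cannot amplify. The closest result is that of Liang, Boscain and Sigalotti [13]. With one weak scalar control, they transfer a multilevel ensemble between two eigenstates, provided that the swept frequency interval contains no other transition frequency.

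Mahmood and Hasan [1] mapped the Bloch modes of elastic chains to the Bloch sphere. They identified Pauli- and Hadamard-type operations by comparing modes at different wavenumbers, and proposed that stiffness modulation could drive such gates. They did not construct a modulation that performs a prescribed gate. Here we show that every continuous family of gates can be performed, for any unit cell, with no frequency-separation hypothesis. The main new step is a multitone drive that selects one interband transition and cancels all competing resonances across a continuum of wavenumbers. We combine it with established tools: chirped adiabatic passage [11–13], refocusing by repeated adiabatic pulses [14], and Lie-algebraic approximation [9].

Section 2 specifies the model. Section 3 introduces the band amplitudes and classifies the sets of driven springs. Section 4 constructs the gates and establishes their limits, and Section 5 concludes. Two algebraic derivations appear in the Supplementary Materials.

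## 2 Elastic Lattice and Admissible Modulations

The displacements $x_n$ obey

$$
m_n\ddot x_n=(\psi_n+u_n(t))(x_{n+1}-x_n)-(\psi_{n-1}+u_{n-1}(t))(x_n-x_{n-1}).
$$

The masses $m_n>0$, stiffnesses $\psi_n>0$ and modulations $u_n$ have period $N\ge2$ in $n$. Only springs in a nonempty set $\mathcal A\subset\{1,\dots,N\}$ are driven. We choose the cell so that $N\in\mathcal A$.

Fix any depth $0<\varepsilon<\min_n\psi_n$. A *protocol* consists of real piecewise continuous functions $u_n$, $n\in\mathcal A$, on a finite interval $[0,T]$, with $|u_n|\le\varepsilon$. Throughout, $W\subset(0,\pi)$ is a compact interval of wavenumbers.

## 3 Lattice with Time-Independent Stiffness

### 3.1 Traveling Waves and Dispersion

Impose $x_{n+N}=e^{ik}x_n$ and put $q=(\sqrt{m_n}\,x_n)_{n=1}^N$. Define $d_n(k)$ by $d_n^\dagger q=x_{n+1}-x_n$. The free motion is $\ddot q=-Kq$, where $K=\sum_n\psi_nd_nd_n^\dagger$.

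We use standard facts about periodic Jacobi matrices [15]. There is a real monic polynomial $P$ of degree $N$ such that

$$
\det(\lambda-K)=P(\lambda)-c(k),\qquad c(k)=2(-1)^{N-1}(1-\cos k)\prod_{n=1}^N\frac{\psi_n}{m_n}. \tag{1}
$$

For $0<k<\pi$, the frequencies $0<\omega_1<\dots<\omega_N$ are smooth, and $(-1)^{j-1}\omega_j'>0$. The open bands are disjoint, so a frequency determines both $j$ and $k$. We write $\omega=\operatorname{diag}(\omega_j)$.

### 3.2 Band Amplitudes and Bloch Sphere Representation

Let $\phi_j(k)$ be orthonormal eigenvectors of $K$, with $\phi_j(-k)=\overline{\phi_j(k)}$. Define

$$
z_{\pm j}=\frac{\omega_j\phi_j^\dagger q\pm i\phi_j^\dagger\dot q}{\sqrt{2\omega_j}},\qquad
g^n_j=\frac{\phi_j^\dagger d_n}{\sqrt{2\omega_j}},\qquad
\Gamma_n=g^n(g^n)^\dagger .
$$

The band amplitudes are $z_1,\dots,z_N$. For real motion, $z_{-j}(k)=\overline{z_j(-k)}$. When $N=2$, the normalized vector $z_1\phi_1+z_2\phi_2$ gives a point on the Bloch sphere. On a single band of an equal-mass chain, this is the point used in [1].

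No $g^n_j$ vanishes for $0<k<\pi$. Indeed, a mode with $x_{n+1}=x_n$ is a constant multiple of a real sequence, by the three-term recurrence, whereas $e^{ik}$ is not real. We fix the phases of the $\phi_j$ by requiring $g_j:=g^N_j>0$.

### 3.3 Reciprocal and Nonreciprocal Sets of Springs

Call $\mathcal A$ *reciprocal* if $\Gamma_n(k)$ is real for every $n\in\mathcal A$.

**Lemma 1.** *This condition does not depend on $k\in(0,\pi)$. One driven spring per cell is always reciprocal, and three or more never are. Two are reciprocal exactly when the two kinds of free segment left by removing them have the same natural frequencies.*

*Proof.* Fix $n<N$. The function $d_N^\dagger(\lambda-K)^{-1}d_n$ has residue $2\omega_jg_jg_j^n$ at $\lambda=\omega_j^2$. The matrix $\Gamma_n$ is real exactly when these residues share a phase modulo $\pi$. Equivalently, the polynomial

$$
\Phi(\lambda)=\det(\lambda-K)\,d_N^\dagger(\lambda-K)^{-1}d_n,
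$$

which has degree less than $N$, is a constant multiple of a real polynomial.

The matrix $\tilde K_{np}=\sqrt{\psi_n\psi_p}\,d_n^\dagger d_p$ has the same characteristic polynomial as $K$, and

$$
\sqrt{\psi_N\psi_n}\,d_N^\dagger(\lambda-K)^{-1}d_n=\lambda[(\lambda-\tilde K)^{-1}]_{Nn}.
$$

It couples the springs in a cycle, with real couplings apart from one factor $e^{ik}$. In Cramer's rule, each of the two routes from $N$ to $n$ contributes the product of its couplings times the characteristic polynomial of the springs it avoids. Hence

$$
\Phi=\alpha P_{\rm I}+\beta e^{ik}P_{\rm II}.
$$

Here $\alpha,\beta$ are real and nonzero, and $P_{\rm I},P_{\rm II}$ are the monic characteristic polynomials of the free segments $\{1,\dots,n\}$ and $\{n+1,\dots,N\}$.

Since $e^{ik}$ is not real, $\Gamma_n$ is real exactly when $P_{\rm I}=P_{\rm II}$. This forces $n=N/2$, so at most one $n$ qualifies. ∎

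## 4 Lattice with Time-Dependent Stiffness

### 4.1 Universal Quantum-Analogue Gates

In the amplitudes $z$, Newton's equations read exactly

$$
i\dot z=\Big(\Lambda+\sum_{n\in\mathcal A}u_n(t)B_n\Big)z,\qquad
\Lambda=\begin{pmatrix}\omega&0\\0&-\omega\end{pmatrix},\qquad
B_n=\begin{pmatrix}\Gamma_n&\Gamma_n\\-\Gamma_n&-\Gamma_n\end{pmatrix}. \tag{2}
$$

Put $J=\operatorname{diag}(I,-I)$. The propagator $S(k)$ satisfies $S^\dagger JS=J$ and $\det S=1$, so it belongs to the noncompact group $SU(N,N)$. Its off-diagonal blocks describe parametric amplification. A gate $U$ on the band amplitudes corresponds to

$$
\hat U(k)=\operatorname{diag}\big(U(k),\overline{U(-k)}\big).
$$

The matrix $Z(\vartheta)=e^{-i\vartheta J}$ multiplies all band amplitudes at $\pm k$ by one phase. It is invisible on the Bloch sphere.

**Theorem 1.** *Let $U:W\cup(-W)\to SU(N)$ be continuous. If $\mathcal A$ is reciprocal, assume $U(-k)=U(k)$. For every depth $\varepsilon$ and every $\eta>0$, there are a protocol and a real function $\vartheta$ such that*

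$$
\sup_{k\in W}\big\|S(k)-Z(\vartheta(k))\hat U(k)\big\|<\eta. \tag{3}
$$

The assumption in the reciprocal case is necessary. Index matrices by $a,b\in\{\pm1,\dots,\pm N\}$, and set

$$
\mathfrak h=\{H:\ JH\text{ is Hermitian},\ H_{-a,-b}=-\overline{H_{ab}}\}.
$$

Then $i\mathfrak h\cong\mathfrak{sp}(2N,\mathbb R)$. If $\mathcal A$ is reciprocal, all generators in (2) lie in $\mathfrak h$. The two diagonal blocks of $S$ are then complex conjugates, so (3) for all $\eta$ forces $U(-k)=U(k)$.

In a diatomic chain, one spring per cell therefore performs a Pauli, Hadamard or phase gate at all $k\in W$ at once, or a different rotation at each $k$. In a triatomic chain, any two springs can exchange two bands on $W$ while leaving the states on $-W$ unchanged up to phase.

The obstacle to a simple resonant drive is already present for the lattice of [1] with unit masses and springs $(2,1)$. The interband frequency $\omega_2-\omega_1$ covers $(2-\sqrt2,\sqrt6)$, while $2\omega_1$ covers $(0,2\sqrt2)$. Every tone that mixes the bands at one wavenumber thus amplifies the acoustic band at another. Sections 4.2–4.5 overcome this obstacle and prove Theorem 1.

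### 4.2 Separation of Overlapping Resonances

In Sections 4.2 and 4.3, only spring $N$ is driven. Write $\psi=\psi_N$, $d=d_N$, $B=B_N$, $\omega_{-j}=-\omega_j$ and $g_{-j}=g_j$. Thus $B_{ab}=\operatorname{sgn}(a)g_ag_b\ne0$.

A *transition* is a triple $(a,b,k)$ with $a\ne b$ and $k\in W$. Associate with it

$$
\xi=\omega_a-\omega_b,\qquad \sigma=\tfrac12(\omega_a+\omega_b),\qquad s=\sigma^2 .
$$

Two high-frequency tones whose frequencies differ by $\xi$ drive this transition, as in a stimulated Raman process. The strength will turn out to be

$$
M(x)=G(\sigma+x)+G(\sigma-x),\qquad
G(x)=\sum_a\frac{\operatorname{sgn}(a)g_a^2}{x-\omega_a}=d^\dagger(x^2-K)^{-1}d,
$$

where $x$ is the mean frequency of the tones. The next lemma says that $N+1$ pairs of tones address all transitions independently.

**Lemma 2.** *Fix the masses and the other springs. For all but at most two values of $\psi$, the following holds for all large $\Omega$. Given smooth complex functions $h_{ab}=h_{-b,-a}$ on $W$, there are smooth functions $\gamma_l$ on $\mathbb R$ such that, at every transition,*

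$$
\sum_{l=1}^{N+1}\gamma_l(\xi)\,M(l\Omega+\xi/2)=h_{ab}(k). \tag{4}
$$

*Proof.* Put $P_\pm=P((\sigma\pm\xi/2)^2)$ and

$$
C(s,\xi)=\frac{P_++P_-}{2},\qquad R(s,\xi)=\frac{\sigma(P_+-P_-)}{2N\xi}.
$$

Both are polynomials in $s$ and $\xi^2$, monic of degree $N$ in $s$. By (1), every transition satisfies $R=0$ and $C=c(k)$.

Let $P_0(\lambda)=\det(\lambda-K+\psi dd^\dagger)$. This describes the cell with spring $N$ removed, so it is independent of $k$. The rank-one determinant formula gives

$$
\psi G(x)=\frac{P_0(x^2)}{P(x^2)-c}-1=\sum_{p\ge0}\mu_p(c)\,x^{-2p-2}. \tag{5}
$$

Here $\mu_0=\psi(m_1^{-1}+m_N^{-1})>0$, and $\mu_p$ is independent of $c$ for $p\le N-2$. Substituting $c=C(s,\xi)$ extends $M$ to a function of $(x,s,\xi)$, with

$$
\psi M(x)=2\sum_{p\ge0}f_p\,x^{-2p-2},\qquad
f_p=\sum_{r=0}^p\binom{2p+1}{2r}\mu_{p-r}(C)\,s^r. \tag{6}
$$

For $p\le N-2$, the polynomial $f_p$ has degree exactly $p$ in $s$. Section S.1 shows that, apart from at most two values of $\psi$, at each $\xi$ one of $f_{N-1},f_N$ has a remainder of degree exactly $N-1$ modulo $R$. Hence the remainders of $f_0,\dots,f_N$ span all polynomials of degree less than $N$.

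Restrict $\xi$ to a compact interval containing all transition frequencies, and $s$ to a complex disc containing all roots of $R$ in its interior. The series $\sum f_py^p$ converges uniformly for small $y$. Its successive divided differences at the nodes $y_l=(l\Omega+\xi/2)^{-2}$ tend uniformly to $f_0,\dots,f_N$ as $\Omega\to\infty$. They are linear combinations of the functions $M(l\Omega+\xi/2)$. Taking the remainder modulo $R$ is a continuous operation, by Cauchy's formula. For large $\Omega$, the remainders of these $N+1$ functions therefore span at every $\xi$ in the interval.

Next, each map $k\mapsto(s,\xi)$ is a smooth embedding. This is because $\omega_a'\ne0$ and $\sigma$ vanishes either identically or nowhere. Since a frequency determines its band and wavenumber, the resulting arcs are disjoint, except that $(a,b)$ and $(-b,-a)$ give the same arc. The data thus extend to a smooth function $h(s,\xi)$ on the plane.

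The Malgrange–Mather division theorem [16] gives $h=QR+\tilde h$, where $Q$ is smooth and $\tilde h$ is a polynomial in $s$ of degree less than $N$, with coefficients smooth in $\xi$. A smooth matrix of full row rank has a smooth right inverse. We can therefore express $\tilde h$ through the spanning remainders with smooth coefficients $\gamma_l(\xi)$, which we extend smoothly to $\mathbb R$. Setting $R=0$ gives (4). ∎

### 4.3 Broadband Exchange of Two Bands

**Lemma 3.** *For $1\le j<N$ and $\eta>0$, some protocol has a propagator within $\eta$ of $\operatorname{diag}(Q_j,\overline{Q_j})$ throughout $W$. Here $Q_j(k)$ is the permutation matrix exchanging $j$ and $j+1$, multiplied by a diagonal unitary matrix that depends on the protocol.*

*Proof.* We may assume that $\psi$ is not exceptional in Lemma 2. Otherwise, add an arbitrarily small constant to the drive. This changes the coordinates $z$ by a matrix arbitrarily close to $I$, uniformly on $W$.

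**The drive.** Choose $[\nu_0,\nu_1]\subset(0,\infty)$ whose interior contains $|\xi|/r$ for all transitions and $1\le r\le4$. Fix $\Omega$ as in Lemma 2, with $\Omega>2\max_W\omega_N+5\nu_1$. Let $\dot\theta=\Omega$ and $\dot\chi=\nu\in[\nu_0,\nu_1]$. For small $\rho>0$, take $u=\sum_{p=1}^5\rho^pv_p$, where

$$
v_1=2\sum_{l=1}^{N+1}\cos l\theta,\qquad
v_p=2\operatorname{Re}\sum_{l=1}^{N+1}\sum_{r=1}^{p-1}\gamma^p_{lr}(\nu)e^{-i(l\theta+r\chi)}\quad(p\ge2).
$$

First keep $\nu$ constant. We choose the $\gamma^p_{lr}$ and a substitution $z=e^Xy$, with $X=\sum_{p=1}^6\rho^pX_p$, so that

$$
i\dot y=\big[\Lambda+D+\rho^3V(\chi)+O(\rho^7)\big]y. \tag{7}
$$

The $X_p$ take values in $i\mathfrak h$. They are smooth in $(k,\nu)$ and are trigonometric polynomials in $(\theta,\chi)$. The matrix $D=\sum_{p=2}^6\rho^pD_p(k,\nu)\in\mathfrak h$ is real and diagonal. The matrix $V\in\mathfrak h$ is block diagonal, and the only nonzero entries of its upper block are $V_{j+1,j}=e^{-i\chi}$ and $V_{j,j+1}=e^{i\chi}$.

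**Cancellation of resonances.** Define $\mathcal LX=[\Lambda,X]-i(\Omega\partial_\theta+\nu\partial_\chi)X$. The transformed generator is

$$
\Lambda+uB+\mathcal LX+[uB,X]+\tfrac12[\mathcal LX,X]+\cdots .
$$

Its coefficient of $\rho^p$ is $\mathcal LX_p+v_pB+Y_p$, where $Y_p\in\mathfrak h$ depends only on lower orders, and $v_6=0$. On entry $(a,b)$ of the harmonic $e^{-i(l\theta+r\chi)}$, the operator $\mathcal L$ multiplies by

$$
\omega_a-\omega_b-l\Omega-r\nu. \tag{8}
$$

Inductively, $X_p$ contains only harmonics with $|r|\le p-1$. Each term of $Y_p$ has at least two lower-order factors, so $Y_p$ contains only $|r|\le p-2$.

The factor (8) can vanish in only two ways. If $l=r=0$ and $a=b$, we keep the term in $D_p$. The other case is a resonance, with $l=0$, $r\ne0$ and $\xi=r\nu$. No resonance occurs for $p\le2$.

For $p\ge3$, we cancel the resonances by choosing $v_{p-1}$, which has provisionally been set to zero. Since it has only harmonics with $l\ne0$, it is absorbed at order $p-1$ by adding $X'=-\mathcal L^{-1}(v_{p-1}B)$ to $X_{p-1}$. This changes $Y_p$ by

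$$
\tfrac12[v_1B,X']+\tfrac12[v_{p-1}B,X_1].
$$

At a resonance with $r>0$, the two commutators contribute equally. The change in entry $(a,b)$ of the harmonic $e^{-ir\chi}$ is

$$
\sum_l\gamma^{p-1}_{lr}\sum_{a'}B_{aa'}B_{a'b}
\left(\frac1{\omega_a+l\Omega-\omega_{a'}}+\frac1{\omega_b-l\Omega-\omega_{a'}}\right)
=B_{ab}\sum_l\gamma^{p-1}_{lr}\,M(l\Omega+\xi/2).
$$

For $H\in\mathfrak h$, the ratio $H_{ab}/B_{ab}$ is invariant under $(a,b)\mapsto(-b,-a)$. The same is then true of each Fourier coefficient of an $\mathfrak h$-valued function. Lemma 2, applied separately for each $r$, therefore lets us make every resonant entry of $Y_p-\delta_{p3}V$ vanish at $\nu=\xi/r$. Negative $r$ follows by conjugation.

A smooth function that vanishes on the graph $\nu=\xi(k)/r$ is a smooth multiple of $\xi-r\nu$. Division by (8) thus defines a smooth $X_p$, whose mean diagonal we set to zero. It takes values in $i\mathfrak h$, because the right-hand side lies in $\mathfrak h$ and the solution is unique off resonance. This completes the induction and proves (7).

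**The frequency sweep.** Now let $\nu=\nu_0+\rho^{13/2}t$, stopping when $\nu=\nu_1$. The dependence of $X$ on $\nu$ adds only $O(\rho^{15/2})$ to (7). Without its remainder, (7) has a Hermitian generator. By Gronwall's inequality, the remainder changes the propagator by $O(\rho^7T)=O(\rho^{1/2})$. Also, $e^X=I+O(\rho)$.

Only bands $j$ and $j+1$ remain coupled. In a rotating frame their generator is, up to a scalar,

$$
\begin{pmatrix}-\Delta/2&\rho^3\\ \rho^3&\Delta/2\end{pmatrix},\qquad
\Delta=\omega_{j+1}-\omega_j-\nu+D_{j+1,j+1}-D_{jj}.
$$

For small $\rho$, the detuning $\Delta$ decreases from a positive to a negative value, both bounded away from zero on $W$.

Put $E=\sqrt{\Delta^2+4\rho^6}$ and $\beta=\arccos(\Delta/E)$. Then $\beta$ increases from $O(\rho^3)$ to $\pi-O(\rho^3)$, so the instantaneous eigenvectors exchange the two bands. In that eigenbasis, the off-diagonal couplings are $\mp\tfrac12\dot\beta\,e^{\pm i\int E\,dt}$. The supremum and total variation of

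$$
\dot\beta/E=-2\rho^3\dot\Delta/E^3
$$

are $O(\rho^{13/2}/\rho^6)=O(\rho^{1/2})$, and $\int|\dot\beta|\,dt\le\pi$. One integration by parts bounds the nonadiabatic error by $O(\rho^{1/2})$.

All these estimates are uniform on $W$. Since $u=O(\rho)$, the protocol is admissible for small $\rho$. ∎

### 4.4 Refocusing of Dispersion and Amplification

Let $\mathcal R$ be the set of continuous block-diagonal unitary functions on $W$ that can be approximated, as in (3), to every accuracy. It is closed under products and uniform limits.

Concatenating $N-1$ exchanges approximates a matrix $\Pi=\operatorname{diag}(\Pi_+,\overline{\Pi_+})$, where $\Pi_+$ is an $N$-cycle with phases. The $N$th power of such a cycle is the scalar given by the product of its nonzero entries. With $F_t=e^{-it\Lambda}$ and $w(k)=\sum_j\omega_j(k)$, this gives, for $t\ge0$,

$$
(\Pi F_t)^N=Z(\vartheta_0+tw),\qquad
(\Pi F_t)^{N-1}\Pi=Z(\vartheta_0+tw)F_{-t}. \tag{9}
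$$

The function $\vartheta_0(k)$ depends on the exchange protocols but not on $t$. This is the $N$-level form of the echo in [14]. It shows that $F_t\in\mathcal R$ for all real $t$.

We next show that, for $n\in\mathcal A$ and real $\alpha$,

$$
e^{-i\alpha B_n^0}\in\mathcal R,\qquad B_n^0=\operatorname{diag}(\Gamma_n,-\Gamma_n). \tag{10}
$$

Take a large integer $L$ and put $h=|\alpha|/(\varepsilon L)$. In step $r=1,\dots,L$, hold $u_n=\varepsilon\operatorname{sgn}\alpha$ for time $h$. Then apply the second sequence in (9) with $t=h$, and the first with $t=r/L$. With ideal exchanges, this step has propagator

$$
Z(\vartheta_1+rw/L)\big(I-i\alpha B_n/L+O(L^{-2})\big),\qquad \vartheta_1=2\vartheta_0+hw.
$$

Move all factors $Z$ to the left. This leaves the diagonal blocks of $B_n$ unchanged and multiplies its off-diagonal blocks by $e^{\pm2i\Theta_{r-1}}$, where

$$
\Theta_r=r\vartheta_1+\frac{w\,r(r+1)}{2L}.
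$$

Van der Corput's estimate [17] bounds a sum of at most $L$ consecutive terms $e^{if(r)}$, with constant $f''>0$, by $O(L\sqrt{f''}+1/\sqrt{f''})$. All partial sums of $e^{2i\Theta_r}$ are therefore $O(\sqrt L)$, uniformly in $k$ and in $\vartheta_1$.

After the factors $Z$ are removed, the partial products are bounded, and consecutive ones differ by $O(1/L)$. Summation by parts in the discrete Duhamel formula then shows that the total propagator is

$$
Z(\Theta_L)e^{-i\alpha B_n^0}+O(L^{-1/2}).
$$

The bound does not depend on $\vartheta_0$. We may thus choose $L$ first, and then make the finitely many exchanges as accurate as required. This proves (10).

### 4.5 Wavenumber-Dependent Rotations

Let $\tilde W=W$ if $\mathcal A$ is reciprocal, and $\tilde W=W\cup(-W)$ otherwise. Section 4.4 supplies the gates $e^{-it\omega(k)}$ and $e^{-it\Gamma_n(k)}$ on $\tilde W$ for all real $t$. The traces of their generators are even in $k$ and can be absorbed into $\vartheta$.

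Let $\mathfrak g\subset C(\tilde W,\mathfrak{su}(N))$ be the closed Lie algebra generated by the traceless parts of $i\omega$ and $i\Gamma_n$, $n\in\mathcal A$. By the Trotter product and commutator formulas, the exponential of every element of $\mathfrak g$ gives a gate in $\mathcal R$. We show that $\mathfrak g$ contains every continuous function.

**One wavenumber.** Consider the complex Lie algebra generated by $I$, $\omega$ and $gg^\dagger$. It splits into the three eigenspaces of $\operatorname{ad}(gg^\dagger)$. One of these is $\{xg^\dagger:x\in\mathcal V\}$ for a subspace $\mathcal V\subset g^\perp$.

Splitting $\omega$ into its three components shows that $\mathcal V$ contains the projection of $\omega g$ onto $g^\perp$, and is invariant under the compression of $\omega$ to $g^\perp$. Thus $\mathcal V\oplus\mathbb Cg$ is invariant under $\omega$. The $\omega_j$ are distinct and all $g_j\ne0$, so $\mathcal V=g^\perp$. The matrices $xg^\dagger$ and their adjoints generate $\mathfrak{sl}(N,\mathbb C)$. Hence $\mathfrak g$ takes every value in $\mathfrak{su}(N)$ at each point.

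**Two wavenumbers.** Let $k\ne k'$. By Goursat's lemma, either $\mathfrak g$ takes every pair of values at $k,k'$, or an automorphism of $\mathfrak{su}(N)$ sends the generators at $k$ to those at $k'$.

On traceless Hermitian matrices, an automorphism has the form $H\mapsto QHQ^\dagger$ or $H\mapsto-QH^{\mathsf T}Q^\dagger$, with $Q$ unitary. For $N=2$, the second form is included in the first. For $N\ge3$, it is impossible here, because the traceless part of $\Gamma_N$ has exactly one positive eigenvalue and $N-1$ negative ones.

The first form preserves $\omega_2-\omega_1$, which is strictly decreasing in $|k|$. Thus $k'=-k$. Now $Q$ commutes with $\omega$ and $\Gamma_N$, so it is scalar. It follows that $\Gamma_n(k)=\Gamma_n(-k)=\overline{\Gamma_n(k)}$ for all $n\in\mathcal A$. Then $\mathcal A$ is reciprocal, and $-k\notin\tilde W$, a contradiction.

**All wavenumbers.** Consider the closed complex associative algebra generated by $\operatorname{ad}\mathfrak g$, acting pointwise on $\mathfrak{sl}(N,\mathbb C)$. It is closed under adjoints. Its representations at any two distinct points are irreducible and inequivalent, so it takes arbitrary values at those points, by Burnside's theorem.

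Fell's Stone–Weierstrass theorem [18] states that a closed $*$-algebra of continuous matrix functions on a compact space, taking arbitrary values at each pair of distinct points, contains all continuous matrix functions. The complexification of $\mathfrak g$ is invariant under this algebra and contains a nowhere vanishing element. Hence $\mathfrak g=C(\tilde W,\mathfrak{su}(N))$.

Each component of $\tilde W$ is an interval. The group $C(\tilde W,SU(N))$ is therefore connected and is generated by exponentials. This proves Theorem 1. ∎

### 4.6 Necessity of the Overall Phase

The total frequency $w(k)$ is strictly increasing on $(0,\pi)$. Indeed,

$$
w(k)=\frac1\pi\int_0^\infty\log\det\big(I+K(k)/y^2\big)\,dy,
$$

and the integrand is strictly increasing in $k$, by (1).

**Theorem 2.** *Let $W=[k_1,k_2]$ and $\Gamma_*=\max_W\sum_{n\in\mathcal A}\operatorname{tr}\Gamma_n$. Suppose that $4\varepsilon\Gamma_*<w(k_2)-w(k_1)$. Then the identity is the only continuous $SU(N)$-valued gate for which (3) can hold with $\vartheta=0$ for every $\eta$.*

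*Proof.* Let $A$ and $A'$ be the upper-left and lower-left blocks of the propagator at time $t$. Since $A^\dagger A-A'^\dagger A'=I$, the matrix $A$ is invertible and $\|A'A^{-1}\|<1$. Let $\varphi(k,t)$ be the continuous branch of $-\arg\det A$ that vanishes at $t=0$. By (2),

$$
\dot\varphi=w+\sum_nu_n\operatorname{Re}\operatorname{tr}\big[\Gamma_n(I+A'A^{-1})\big],
$$

so $|\dot\varphi-w|\le2\varepsilon\Gamma_*$. Consequently,

$$
\varphi(k_2,T)-\varphi(k_1,T)\ge\big(w(k_2)-w(k_1)-4\varepsilon\Gamma_*\big)T.
$$

If a sequence of propagators converges uniformly to an $SU(N)$ gate, then $\det A\to1$ uniformly on $W$. By continuity of $\varphi$ in $k$, the left side tends to zero. Hence $T\to0$ and $S\to I$. ∎

### 4.7 Finite Lattices

Under Born–von Kármán boundary conditions, as used in [1], only finitely many wavenumbers occur. The obstruction of Theorem 2 then disappears.

**Theorem 3.** *Let $\mathcal K\subset(0,\pi)$ be finite. At every depth $\varepsilon$, the attainable tuples $(S(k))_{k\in\mathcal K}$ form exactly $Sp(2N,\mathbb R)^{\mathcal K}$ if $\mathcal A$ is reciprocal, and exactly $SU(N,N)^{\mathcal K}$ otherwise.*

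Here $Sp(2N,\mathbb R)$ is the connected group with Lie algebra $i\mathfrak h$. In particular, on $\mathcal K$ every gate in Theorem 1 is attained with no error and no overall phase. The proof, in Section S.2, applies the recurrence method of [7,19] to the Lie algebra of the lattice.

## 5 Concluding Remarks

The gates proposed in [1] can be performed by actual stiffness modulations, and so can every other continuous family of gates on $W$. One weakly driven spring per cell suffices for any number of masses. The protocol of Theorem 1 does not depend on the number of cells. Its two qualifications are both necessary: reciprocal sets of springs act identically at $\pm k$, and weak modulation leaves an overall phase.

The results concern lossless linear lattices with known parameters. They do not cover $k=0,\pi$, and they make no claim outside the chosen wavenumbers, where amplification may occur. The protocols are long, and we have not optimized their duration. Finding the shortest protocol for a given accuracy is the main remaining question for damped structures.

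## Supplementary Materials

### S.1 Independence of the Transition Strengths

Let $\kappa_1,\kappa_2$ be the coefficients of $s^{N-1}$ in the remainders of $f_{N-1},f_N$ modulo $R$. We show that they can vanish together for at most two values of $\psi$.

In this subsection put $n=2N$, $\zeta=\xi^2/4$ and $\mu=\mu_0$, which is proportional to $\psi$. Write

$$
P(\lambda)=\lambda^N-\tau\lambda^{N-1}+\tau'\lambda^{N-2}+\cdots .
$$

Since $K$ depends on $\psi$ through a rank-one term, $P=P_0-\mu P_1$ for a fixed monic polynomial $P_1$ of degree $N-1$. In particular, $\tau=\mu+\text{const}$, and $\tau'$ is affine in $\mu$. Expanding (5) gives

$$
\mu_{N-1}(c)=\mu_{N-1}(0)+c,\qquad
\mu_N(c)=\mu_N(0)+(\mu+\tau)c,\qquad
\mu_1(0)=\mu^2+\text{const}\cdot\mu .
$$

Let $C_p$ and $R_p$ be the coefficients of $s^{N-p}$ in $C$ and $R$. The binomial theorem gives

$$
C_1=\tbinom n2\zeta-\tau,\qquad
C_2=\tbinom n4\zeta^2-\tbinom{n-2}2\tau\zeta+\tau',
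$$

$$
nR_1=\tbinom n3\zeta-(n-2)\tau,\qquad
nR_2=\tbinom n5\zeta^2-\tbinom{n-2}3\tau\zeta+(n-4)\tau'.
$$

From (6),

$$
\kappa_1=(n-1)\mu+C_1-R_1=(n-1)\mu+\frac{n^2-1}{3}\zeta-\frac{2\tau}{n},
$$

$$
\kappa_2=-(n+1)\mu R_1+\tbinom{n+1}3\mu_1(0)
+\tbinom{n+1}2\big[C_2-R_2-R_1(C_1-R_1)\big]+(\mu+\tau)(C_1-R_1).
$$

On the line $\kappa_1=0$ in the $(\mu,\zeta)$ plane, we have $C_1-R_1=-(n-1)\mu$ and

$$
\zeta=-\frac{3(n-2)}{n(n-1)}\mu+\text{const},\qquad
R_1=-\frac{n-2}{2}\mu+\text{const}.
$$

On this line, the coefficient of $\mu^2$ in $C_2-R_2$ is

$$
\frac{(n-2)^2(n-3)(3n^2+7n+14)}{10n^2(n-1)}\le\frac3{10}(n-1)(n-2).
$$

The inequality reduces to $2n^3+6n^2+28n\ge84$, which holds for $n\ge4$. Hence $\kappa_2$ restricts to a polynomial in $\mu$ of degree at most two, whose coefficient of $\mu^2$ is at most

$$
\frac{(n+1)(n-2)}2+(n+1)n(n-1)\Big(\frac16-\frac{n-2}{10}\Big)-2(n-1).
$$

This equals $-3$ when $n=4$. For $n\ge6$, the middle term is at most $-\frac75(n^2-1)$, so the sum is again negative. Thus $\kappa_2$ has at most two zeros on the line $\kappa_1=0$. ∎

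### S.2 Exact Gates on a Finite Set of Wavenumbers

We prove Theorem 3. Fix $k$. The map $H\mapsto\frac12z^\dagger JHz$, with $z_{-j}=\bar z_j$, identifies $\mathfrak h$ with the real quadratic forms of $N$ oscillators. Commutators correspond to Poisson brackets. The matrix $\Lambda$ gives the free energy function $\sum_j\omega_j|z_j|^2$, and $B_N$ gives $y_0^2/2$, where $y_0=\sum_jg_j(z_j+\bar z_j)$.

Let $y_p$ be the $p$th derivative of $y_0$ along the free motion. The forms $y_0,\dots,y_{2N-1}$ are a basis of the linear forms, because the $\pm\omega_j$ are distinct and all $g_j\ne0$. Moreover, $|\{y_0,y_1\}|=2\sum_j\omega_jg_j^2\ne0$.

The generated algebra is closed under differentiation along the free motion. It therefore contains $y_0^2$, $y_0y_1$ and $y_1^2+y_0y_2$. After scaling, the bracket with $y_0y_1$ has eigenvalue $1$ on $y_1$, $-1$ on $y_0$, and $0$ on a complementary space of linear forms. The component of $y_1^2+y_0y_2$ with eigenvalue $2$ is $y_1^2$, so this also lies in the algebra.

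Suppose the algebra contains all products of two of $y_0,\dots,y_p$, where $p\ge1$. Differentiation gives $y_{p+1}y_r$ for all $r\le p$. The bracket $\{y_{p+1}y_0,y_{p+1}y_1\}$ equals $\{y_0,y_1\}y_{p+1}^2$ plus terms already obtained. By induction, $\Lambda$ and $B_N$ generate $\mathfrak{sp}(2N,\mathbb R)$.

If $\mathcal A$ is reciprocal, this is the whole algebra at $k$. Otherwise some $B_n$ lies outside $\mathfrak h$. The quotient $\mathfrak{sl}(2N,\mathbb C)/\mathfrak{sp}(2N,\mathbb C)$ is the irreducible representation on traceless two-forms. The algebra is then all of $\mathfrak{su}(N,N)$.

By Goursat's lemma for simple Lie algebras, the joint algebra over $\mathcal K$ is the full direct sum unless an isomorphism sends the generators at some $k$ to those at another $k'$. After complexification, such an isomorphism is a conjugation, possibly composed with $H\mapsto-H^{\mathsf T}$. It would force $\Lambda(k)$ and $\Lambda(k')$ to have the same spectrum, which contradicts Section 3.1.

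Finally, every constant admissible modulation conserves a positive definite energy at each $k\in\mathcal K$. Its joint propagator is therefore recurrent, and negative times are limits of positive times. The attainable semigroup is thus dense in the stated connected group. It has nonempty interior, because its generators generate the full Lie algebra [19]. A dense subsemigroup with nonempty interior is the whole group. ∎
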